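\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pw}[1]{^{\langle #1\rangle}}

\begin{document}

\title[Left-orderable surgeries and germs]{Left-orderable surgeries on genus one two-bridge knots via germs at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hakamata and Teragaito on left-orderable surgeries on hyperbolic genus one $2$-bridge knots. Unless the knot is the figure-eight knot, the proof is a fixed point argument for pairs of homeomorphisms of the line, and it applies to every non-trivial slope.
\end{abstract}

\maketitle

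\section{Introduction}

A \textit{left-ordering\/} of a group is a total order preserved by left multiplication, and a non-trivial group which has one is called \textit{left-orderable}. According to a conjecture of Boyer, Gordon and Watson \cite{BGW}, the irreducible rational homology $3$-spheres with left-orderable fundamental group are exactly those which are not $L$-spaces.

Write $K(r)$ for the result of $r$-surgery on a knot $K\subset S^3$, where $r\in\mathbb{Q}$, and say that the slope $r$ is \textit{left-orderable\/} when $\pi_1K(r)$ is. Hyperbolic $2$-bridge knots have no non-trivial $L$-space surgeries \cite{OS}, so the conjecture predicts that all their rational slopes are left-orderable. For the figure-eight knot, this was shown for $r\in(-4,4)$ in \cite{BGW}, and for all $r$ by Zung \cite{Zu}.

The $2$-bridge knots of genus one are the knots $K(m,n)=S(4mn+1,2m)$ with $m,n\ne0$, in the convention of \cite{HT}. The knot $K(m,n)$ is isotopic to $K(-n,-m)$, and its mirror image is $K(-m,-n)$. It is a trefoil if $mn=-1$, the figure-eight knot if $mn=1$, and hyperbolic whenever $mn\ne-1$. We prove the following.

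\begin{theorem}\label{thm:main}
Let $K=K(m,n)$.
\begin{itemize}
\item[(1)] If $|mn|\ge2$, then every slope $r\in\mathbb{Q}$ is left-orderable.
\item[(2)] If $mn=1$, then every rational slope $r\in(-4,4)$ is left-orderable.
\end{itemize}
\end{theorem}

This contains the main theorem of Hakamata and Teragaito, which we quote in the form given in the 2013 preprint of \cite{HT}.

\begin{corollary}\label{cor}
Suppose that $K(m,n)$ is hyperbolic. Then all rational slopes in
\[
I=\begin{cases}
(-4n,4m) & \text{if $m>0$ and $n>0$},\\
(4m,-4n) & \text{if $m<0$ and $n<0$},\\
[0,\max\{4m,-4n\}) & \text{if $m>0$ and $n<0$},\\
(\min\{4m,-4n\},0] & \text{if $m<0$ and $n>0$}
\end{cases}
\]
are left-orderable.
\end{corollary}

Together with \cite{Zu}, Theorem \ref{thm:main} also confirms the above prediction for all hyperbolic genus one $2$-bridge knots.

Hakamata and Teragaito, and independently Tran \cite{Tr1}, locate real roots of the Riley polynomial of $K(m,n)$, compute the limiting behavior of the longitude, and lift the representations to $\widetilde{SL_2(\R)}$. Their arguments need the roots to vary continuously, which was established later by Khoi, Teragaito and Tran \cite{KTT}. Tran \cite{Tr2} obtained a further unbounded interval of slopes when $mn<0$. As far as we can see, these arguments do not reach the part $(4,4m)$ of $I$ for the twist knots $K(m,-1)$, $m\ge2$, since the preprint of \cite{HT} constructs representations for $n=-1$ only when $m<0$.

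Our proof of (1) uses no matrices, and does not distinguish between slopes or signs. It suffices to find two homeomorphisms of the line whose commutator is the translation by $1/m$, and on which the unit translation acts, near $+\infty$, as a product of two fractional Dehn twists. We find them by iterating ``twist, translate, twist''. Progress is measured by an angle. The translation gains a full turn and each twist loses at most a quarter turn, so the iteration converges.

The use of germs at infinity is not new. Zhao \cite{Zh} obtains representations into the group of germs from taut foliations with one-sided branching on Dehn fillings of pseudo-Anosov mapping tori. His work and Zung's are the closest to ours; they apply to fillings of punctured torus bundles, among which are the integral surgeries on twist knots. Our twists are the familiar twist deformations of representations of a punctured torus group, performed on a half-line. Part (2) is due to \cite{BGW}. We include a short version of the known argument, so that Corollary \ref{cor} rests only on the standard facts listed in Section \ref{sec:group}.

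\section{Knot groups}\label{sec:group}

Put $[f,g]=fgf^{-1}g^{-1}$. Let $H$ be the group of increasing homeomorphisms of $\R$, and let $H_\infty$ be the group of their germs at $+\infty$, in which two maps are identified if they agree on some $[c,\infty)$. We use three published facts.

\begin{itemize}
\item[(F1)] The groups $H$ and $H_\infty$ are left-orderable (see \cite{Ma}).
\item[(F2)] If $K$ is a hyperbolic $2$-bridge knot, then $K(r)$ is irreducible \cite{HaT}. Hence, by \cite[Theorem 1.1]{BRW}, $\pi_1K(r)$ is left-orderable as soon as it has a non-trivial homomorphism to a left-orderable group.
\item[(F3)] The group of $K(m,n)$ is $G=\langle x,y\mid w^nx=yw^n\rangle$, where
\[
w=(xy^{-1})^m(x^{-1}y)^m,\qquad w_*=(yx^{-1})^m(y^{-1}x)^m,
\]
and $x$ and $\mathcal{L}=w_*^nw^n$ form a meridian-longitude pair (\cite{HS}; see also \cite[Section 3]{KTT}).
\end{itemize}
Thus $\pi_1K(p/q)$ is obtained from $G$ by adding the relation $x^p\mathcal{L}^q=1$.

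The relations in the next lemma come from the description of $K(m,n)$ by surgery on the Borromean rings, used also in \cite{HT}. We check them directly.

\begin{lemma}\label{lem:group}
Suppose that elements $X,a,b$ of a group satisfy
\[
a=[X^{-1},b^{-n}],\qquad b=[X,a^m].
\]
Then $x\mapsto X$, $y\mapsto Xa$ defines a homomorphism on $G$, which sends $\mathcal{L}$ to $[b^n,a^{-m}]$.
\end{lemma}

\begin{proof}
With $A=a^m$ and $B=b^n$, the hypotheses read $B^{-1}XB=Xa$ and $AXA^{-1}=b^{-1}X$. Since $x^{-1}y\mapsto a$ and $yx^{-1}\mapsto XaX^{-1}$, we have
\[
w_*\mapsto XAX^{-1}A^{-1}=b,\qquad w\mapsto XA^{-1}X^{-1}A=A^{-1}b^{-1}A.
\]
So $\mathcal{L}\mapsto BA^{-1}B^{-1}A$, and $w^nxw^{-n}$ is sent to
\[
A^{-1}B^{-1}(AXA^{-1})BA=A^{-1}b^{-1}(B^{-1}XB)A=A^{-1}(b^{-1}X)aA=Xa.\qedhere
\]
\end{proof}

\section{Pairs of homeomorphisms}\label{sec:pairs}

Let $\tau_s$ be the translation $t\mapsto t+s$, and put $\tau=\tau_1$. Recall that a fixed point free increasing homeomorphism of an open interval is conjugate, by an increasing homeomorphism, to $\tau$ or $\tau^{-1}$, according as it moves points to the right or to the left. In particular, it is the time one map of a flow. For every such homeomorphism of every open interval, choose one such flow, once and for all.

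For $h\in H$ and $\alpha\in\R$, define $h\pw{\alpha}\in H$ as follows. On each component $J$ of $\R-\mathrm{Fix}(h)$ contained in $(0,\infty)$, it is the time $\alpha$ map of the flow chosen for $h|_J$. Elsewhere it is the identity. The following properties are immediate.

\begin{itemize}
\item[(P1)] The maps $h\pw{\alpha}$ form a one-parameter group. They commute with $h$, and fix $(-\infty,0]\cup\mathrm{Fix}(h)$ pointwise.
\item[(P2)] If $h$ and $h'$ fix $c$ and agree on $(-\infty,c]$, then the same is true of $h\pw{\alpha}$ and $(h')\pw{\alpha}$.
\item[(P3)] If $h$ has a positive fixed point, then $h\pw{1}=h$ in $H_\infty$.
\end{itemize}

Fix $s\in(0,1)$. If $P=(f,g)\in H\times H$ satisfies $[f,g]=\tau_s$, then $f$ and $g$ have no common fixed point. Hence the plane curve
\[
z_P(t)=(g(t)-t)+i\,(f(t)-t)
\]
avoids the origin, and has a continuous argument.

\begin{lemma}\label{lem:seed}
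There is a pair $P_0=(f_0,g_0)$ of elements of $H$, both commuting with $\tau$, such that $[f_0,g_0]=\tau_s$ and any continuous argument $\theta_0$ of $z_{P_0}$ satisfies $\theta_0(t+1)=\theta_0(t)+2\pi$.
\end{lemma}

\begin{proof}
Put $\varepsilon=(1-s)/4$. Let $f_0$ commute with $\tau$ and be affine on $[0,\varepsilon]$ and $[\varepsilon,1]$, with $f_0(0)=-\varepsilon$ and $f_0(\varepsilon)=1-2\varepsilon$. On $[0,1]$, the function $f_0(t)-t$ rises from $-\varepsilon$ to $s+\varepsilon$ and falls back. So it equals $0$ at two points $u,v$ and equals $s$ at two points $u',v'$, where $u<u'<v'<v$.

Now $f_0$ moves the points of $(u,v)$ to the right and those of $(v,u+1)$ to the left, and $\tau_s^{-1}f_0$ does the same on $(u',v')$ and $(v',u'+1)$. Conjugating interval by interval and extending periodically, we obtain $g_0\in H$, commuting with $\tau$, such that
\[
g_0(u)=u',\qquad g_0(v)=v',\qquad g_0f_0g_0^{-1}=\tau_s^{-1}f_0.
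\]
The last equation says that $[f_0,g_0]=\tau_s$. The curve $z_{P_0}$ has period $1$. It is a positive real at $u$, lies in the upper half-plane on $(u,v)$, is a negative real at $v$, and lies in the lower half-plane on $(v,u+1)$. So it makes one counterclockwise turn per period.
\end{proof}

Fix such a $P_0$, and choose $\theta_0$ with $\theta_0(0)\ge0$. Call $P=(f,g)\in H\times H$ \textit{admissible\/} if
\begin{itemize}
\item $[f,g]=\tau_s$, and $P$ agrees with $P_0$ on $(-\infty,0]$;
\item the continuous argument $\theta_P$ of $z_P$ which equals $\theta_0$ on $(-\infty,0]$ is unbounded above.
\end{itemize}
Since $\theta_P(t)\to-\infty$ as $t\to-\infty$, we can then define
\[
t_j(P)=\min\{t\mid \theta_P(t)=j\pi/2\}\qquad(j\in\mathbb{Z}).
\]
This sequence increases strictly to $+\infty$. Its even terms are fixed by $f$, and its odd terms by $g$.

For admissible $P$ and $Q$, write $P\sim_jQ$ if they agree on $(-\infty,t_j(P)]$. In that case $t_k(P)=t_k(Q)$ for all $k\le j$. So $\sim_j$ is an equivalence relation, and it implies $\sim_{j-1}$.

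\section{Twists and limits}\label{sec:limit}

Fix $\alpha,\beta\in\R$, and define two twists and a shift by
\begin{gather*}
\mathcal{A}(f,g)=(f,\,gf\pw{\alpha}),\qquad
\mathcal{B}(f,g)=(fg\pw{-\beta},\,g),\\
\mathcal{S}(f,g)=(\tau f\tau^{-1},\,\tau g\tau^{-1}).
\end{gather*}

\begin{lemma}\label{lem:twist}
These operations preserve admissibility. Moreover, the following hold for admissible $P$ and $Q$.
\begin{itemize}
\item[(1)] For even $j$, $t_j(\mathcal{A}P)=t_j(P)$, and $P\sim_jQ$ implies $\mathcal{A}P\sim_j\mathcal{A}Q$.
\item[(2)] For odd $j$, $t_j(\mathcal{B}P)=t_j(P)$, and $P\sim_jQ$ implies $\mathcal{B}P\sim_j\mathcal{B}Q$.
\item[(3)] For all $j$, $t_{j+4}(\mathcal{S}P)=t_j(P)+1$, and $P\sim_jQ$ implies $\mathcal{S}P\sim_{j+4}\mathcal{S}Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P=(f,g)$. By (P1), the twists change neither the commutator nor the restriction to $(-\infty,0]$. The same holds for $\mathcal{S}$, because $\tau$ commutes with $\tau_s$, $f_0$ and $g_0$.

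(1) The curves $z_P$ and $z_{\mathcal{A}P}$ have the same imaginary part $f(t)-t$, and by (P1) they coincide where it vanishes. So they never point in opposite directions. As their arguments agree on $(-\infty,0]$, continuity gives $|\theta_{\mathcal{A}P}-\theta_P|<\pi$ everywhere. Hence $\mathcal{A}P$ is admissible. Each of the two arguments lies in $\pi\mathbb{Z}$ exactly on $\mathrm{Fix}(f)$, so they are equal there, and $t_j(\mathcal{A}P)=t_j(P)$ for even $j$. Since $f$ fixes this point, the last assertion follows from (P2).

(2) Exchange the roles of $f$ and $g$, and of the imaginary and real parts.

(3) We have $z_{\mathcal{S}P}(t+1)=z_P(t)$. Therefore $\theta_{\mathcal{S}P}(t+1)=\theta_P(t)+2\pi$, because this holds for $t\le-1$ by Lemma \ref{lem:seed}. All assertions follow.
\end{proof}

\begin{proposition}\label{prop:key}
For any $s\in(0,1)$ and $\alpha,\beta\in\R$, there exist $f,g\in H$, each with a positive fixed point, such that
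\begin{equation}\label{eq:key}
[f,g]=\tau_s,\qquad [g^{-1},\tau^{-1}]=f\pw{\alpha},\qquad [f^{-1},\tau]=g\pw{\beta}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Psi=\mathcal{B}\mathcal{S}\mathcal{A}$. If an admissible pair $(f,g)$ is fixed by $\Psi$, then $g=\tau gf\pw{\alpha}\tau^{-1}$ and $f=\tau f\tau^{-1}g\pw{-\beta}$, which gives \eqref{eq:key}. So we look for a fixed point of $\Psi$.

Let $j$ be even. If $P\sim_jQ$, then $\mathcal{SA}P\sim_{j+4}\mathcal{SA}Q$ by Lemma \ref{lem:twist}. Lowering the index to the odd number $j+3$, applying $\mathcal{B}$, and lowering it again, we find that
\begin{equation}\label{eq:contract}
P\sim_jQ\quad\Longrightarrow\quad\Psi P\sim_{j+2}\Psi Q.
\end{equation}
The same lemma gives
\begin{equation}\label{eq:advance}
t_{j+6}(\Psi P)>t_{j+5}(\Psi P)=t_{j+1}(\mathcal{A}P)+1>t_j(\mathcal{A}P)+1=t_j(P)+1.
\end{equation}

Put $P_k=\Psi^kP_0$ and $c_k=t_{2k}(P_k)$. Since $t_0(P_0)\le0$, we have $P_0\sim_0P_1$. Then \eqref{eq:contract} gives $P_k\sim_{2k}P_{k+1}$ for all $k\ge0$. Thus the pairs $P_l$ with $l\ge k$ all agree on $(-\infty,c_k]$, and $t_{2k}(P_l)=c_k$ for them. The sequence $c_k$ is increasing, and it tends to $+\infty$ because \eqref{eq:advance} gives
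\[
c_{k+3}=t_{2k+6}(P_{k+3})>t_{2k}(P_{k+2})+1=c_k+1.
\]

Let $P=(f,g)$ be the pair of maps which agrees with $P_k$ on $(-\infty,c_k]$ for every $k$. These maps are continuous and strictly increasing, and they agree with $f_0,g_0$ on $(-\infty,0]$. Also, $f$ fixes $c_k$, and $g$ fixes $t_{2k+1}(P_{k+1})\in(c_k,c_{k+1})$. Hence $f,g\in H$. The identity $fg=\tau_sgf$ passes to the limit, and $\theta_P(c_k)=k\pi$. So $P$ is admissible and $P\sim_{2k}P_k$. By \eqref{eq:contract},
\[
\Psi P\sim_{2k+2}P_{k+1}\sim_{2k+2}P
\]
for every $k$. Therefore $\Psi P=P$.
\end{proof}

\section{The figure-eight knot}\label{sec:eight}

Proposition \ref{prop:key} will be applied with $s=1/m$, so the case $m=n=1$ needs its own argument. Here we follow \cite{BGW,HT}, using Riley's matrices \cite{Ri}, and we lift by continuity from a reducible representation as in \cite{KTT}.

\begin{proposition}\label{prop:eight}
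Let $K=K(1,1)$. For any rational $r\in[0,4)$, there is a non-trivial homomorphism $\pi_1K(r)\to H$.
\end{proposition}

\begin{proof}
For $u\ge1$, define $t>u$ by $t+1/t=u+1/u+1$, or equivalently by $(t-u)(1-1/(tu))=1$. Consider the assignment
\[
x\mapsto X=\frac1{\sqrt t}\begin{pmatrix}t&1\\0&1\end{pmatrix},\qquad
y\mapsto Y=\frac1{\sqrt t}\begin{pmatrix}t&0\\(1-u)t&1\end{pmatrix}.
\]
With $k=1-u/t$, the word $w$ is sent to
\[
W=\begin{pmatrix}u&1\\u-1&1\end{pmatrix}\begin{pmatrix}u&-1/t\\(1-u)t&1\end{pmatrix}
=\begin{pmatrix}(t-1)k&k\\(1-u)tk&k+1/t\end{pmatrix},
\]
where the equation for $t$ is used in the $(1,1)$-entry. Multiplying out, $WX=YW$, so we have a representation $G\to SL_2(\R)$. The image of $w_*$ has first row $(1+(1-u)t,\ 1/t-u)$. Hence the image $L$ of $\mathcal{L}=w_*w$ has $(1,1)$-entry
\[
\ell=k\bigl(t-1+(1-u)(t^2+1-t-ut)\bigr)=k\Bigl(\frac tu-1\Bigr)=\frac{t-u}{tu-1}>0.
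\]
Since $L$ commutes with $X$, the two matrices are simultaneously diagonalizable, with eigenvalues $\ell$ and $\sqrt t$ on the first basis vector $e_1$. Thus $X^pL^q=I$ when $p/q=-2\log\ell/\log t$. This continuous function of $u$ vanishes at $u=1$. It tends to $4$ as $u\to\infty$, because $t-u\to1$ and so $t^2\ell\to1$. Hence it takes the value $r=p/q$ at some $u_0$.

The matrices act on the circle of rays in $\R^2$. Identify its universal cover with $\R$ so that $0$ lies over the ray of $e_1$. At $u=1$, both $X$ and $Y$ preserve this ray. Lift them to elements of $H$, continuously in $u$, so that both lifts fix $0$ at $u=1$. If the matrix of a word in $x,y$ preserves the ray of $e_1$ for all $u$, then the same word in the lifts fixes $0$ for all $u$, by continuity. This applies to $wxw^{-1}y^{-1}$ and to $x^p\mathcal{L}^q$. At $u=u_0$, these two words give deck transformations with a fixed point, so they give the identity. We obtain a homomorphism $\pi_1K(r)\to H$ which is non-trivial on $x$.
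\end{proof}

\section{Proof of Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Passing to the mirror image changes the sign of a slope. So (2) follows from Proposition \ref{prop:eight}, (F1) and (F2), because the figure-eight knot is amphichiral.

For (1), the symmetries of $K(m,n)$ allow us to assume $m\ge2$. Given $r=p/q$, apply Proposition \ref{prop:key} with $s=1/m$, $\alpha=r$ and $\beta=-1/n$. In $H_\infty$, put
\[
X=f^{-1},\qquad a=\tau_{1/m},\qquad b=g\pw{-1/n}.
\]
Then $a^m=\tau$, while $b^n=g^{-1}$ and $X=f\pw{-1}$ by (P1) and (P3). So the equations \eqref{eq:key} become
\[
[X^{-1},b^{-n}]=a,\qquad [b^n,a^{-m}]=f\pw{r},\qquad [X,a^m]=b.
\]
Lemma \ref{lem:group} gives a homomorphism $G\to H_\infty$ which sends $x^p\mathcal{L}^q$ to $f\pw{-p+rq}=1$. It therefore descends to $\pi_1K(r)$. It is non-trivial, since it sends $x^{-1}y$ to the germ of $\tau_{1/m}$. By (F1) and (F2), $\pi_1K(r)$ is left-orderable.
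\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $|mn|\ge2$, apply (1). Otherwise $m=n=\pm1$ and $I=(-4,4)$, so (2) applies.
\end{proof}

\begin{remark}
The hypothesis $s<1$ enters only in Lemma \ref{lem:seed}. Proposition \ref{prop:key} fails for $s=1$, since the argument above would then apply to the trefoil $K(1,-1)$, which has non-trivial surgeries with finite fundamental group.
\end{remark}

\end{document}
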